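\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\H}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fin}{\mathfrak f}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\sg}[1]{{}^{\sigma}\!#1}
\newcommand{\sgs}[1]{{}^{\sigma^*}\!#1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[lemma]{Corollary}
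\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{On Petersson norms of Yoshida lifts in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Petersson norm of a holomorphic Yoshida lift of any weight, level and character over a totally real field, up to an $\Aut(\C)$-equivariant algebraic factor. We do the same in every even degree. It follows that Saha's period relation for newforms of weights $2m$ and $2$, which he proved for $m\ge 6$, is true exactly when $m\ge 2$. For $m=1$ the ratio of norms can be a non-zero algebraic multiple of the logarithm of a fundamental unit.
\end{abstract}

\maketitle
\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

\subsection{Motivation}
When an arithmetic automorphic form is a functorial lift, its Petersson norm should be expressible through periods of the forms being lifted. Furusawa~\cite{Fu} proved such a relation for Saito--Kurokawa lifts, and Choie and Kohnen~\cite{CK} for Ikeda lifts. The case of Yoshida lifts of arbitrary level is due to Saha~\cite{Sa}. Take elliptic newforms $f$, $g$ of weights $2m$, $2$, and a Siegel cusp form $F$ of degree $2$ and weight $m+1$ which has the Hecke eigenvalues of a Yoshida lift of $(f,g)$ at almost all primes. Saha showed that if $m\ge 6$ and all Fourier coefficients lie in a CM field, then $\pi^2\langle F,F\rangle/\langle f,f\rangle$ is algebraic and
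\begin{equation}\label{e:saha}
\sigma\left(\frac{\pi^2\langle F,F\rangle}{\langle f,f\rangle}\right)=\frac{\pi^2\langle \sg F,\sg F\rangle}{\langle \sg f,\sg f\rangle},\qquad \sigma\in\Aut(\C).
\end{equation}
Here and below, Petersson products are divided by the volume of a fundamental domain. The bound on $m$ comes from a theorem of Morimoto~\cite{Mo1} on critical $L$-values for $\GSp_4\times\GL_2$.

Two other lines of work bear on~\eqref{e:saha}. The first concerns critical values. Morimoto~\cite{Mo2} has extended his theorem to mixed weights over totally real fields. The critical values of standard $L$-functions of vector valued forms have been treated in~\cite{PSS,HPSS,Liu}, and Chen~\cite[Thm.~3.1]{Ch} records a version for $\GSp_4$ over totally real fields in terms of an abstract period. Together with Shimura's work on Rankin--Selberg convolutions, such results lead to relations of the type~\eqref{e:saha} for \emph{unequal} weights. In particular, the cases $2\le m\le 5$ are within their reach. However, if the weights of $f$ and $g$ agree at some real place, then the standard $L$-function of $F$ has no critical point.

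The second line consists of the explicit inner product formulas of B\"ocherer--Schulze-Pillot~\cite{BS}, B\"ocherer--Dummigan--Schulze-Pillot~\cite{BDS} and Hsieh--Namikawa~\cite{HN}. These allow equal weights, but they concern particular lifts of newforms of squarefree level and trivial character, with base field $\Q$.

We prove a period relation free of all these restrictions, and use it to show that~\eqref{e:saha} fails in equal weights. Our counterexamples lie outside the range of the explicit formulas.

\subsection{A brief overview of Yoshida lifts}\label{s:overview}
Let $K$ be a totally real field of degree $d$, and $\ba$ its set of real embeddings. By a \emph{newform} we mean a normalized holomorphic cuspidal Hilbert newform $f$ over $K$, of any level and any character of finite order, whose weights $k_v\ge2$ ($v\in\ba$) all have the same parity. The conjugate $\sg f$ and the norm $\langle f,f\rangle$ are as in~\cite[\S2]{Sh78}, and $\pi_f$ is the unitary cuspidal representation generated by $f$.

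Call $(f,g)$ a \emph{Yoshida pair} if $f$ and $g$ are distinct newforms and $\pi_f$, $\pi_g$ have the same central character. Their weights, always written $k$ and $l$, then satisfy $k_v\equiv l_v \pmod 2$. The lift of $(f,g)$, first studied by Yoshida~\cite{Yo80}, has degree $2$, weight
\[
\kappa_v=\left(\frac{k_v+l_v}2,\ \frac{|k_v-l_v|}2+2\right),
\]
and standard $L$-function $\zeta_K(s)L(s,\pi_f\times\pi_g^\vee)$. We write $Y[f,g]$ for the space of all holomorphic cusp forms of weight $\kappa$, for congruence subgroups of $\Sp_4(K)$, which are eigenforms with this Euler factor at almost all places. For $K=\Q$ and $l=2$ it contains the weak Yoshida space of~\cite{Sa}. By a theorem of Roberts~\cite[\S8]{Ro}, $Y[f,g]\ne0$ if $\pi_f$ and $\pi_g$ are both square integrable at some finite place.

There is a similar space in degree $n=2r$. Let $(f_i,g_i)$, $1\le i\le r$, be Yoshida pairs. Assume that for each $v\in\ba$ the $n$ integers
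\begin{equation}\label{e:hc}
\frac{k_{i,v}+l_{i,v}}2-1,\qquad \frac{|k_{i,v}-l_{i,v}|}2\qquad(1\le i\le r)
\end{equation}
are distinct; this is automatic for $r=1$. List them as $\lambda_{v,1}>\dots>\lambda_{v,n}\ge0$ and put $\kappa_{v,j}=\lambda_{v,j}+j$. Then $Y[\mathbf f,\mathbf g]$ denotes the space of cusp forms of degree $n$ and weight $\kappa$ whose standard Euler factors are almost all those of $\zeta_K(s)\prod_iL(s,\pi_{f_i}\times\pi_{g_i}^\vee)$.

\subsection{The main result}
We first give our results for $K=\Q$ in degree $2$. With $\Delta$ the discriminant form of weight $12$ and $\mu$ the M\"obius function, define the $\Gamma_0(N)$-invariant function
\[
u_N(z)=\sum_{t\mid N}\frac{\mu(t)}t\,\log\left(y^6\,|\Delta(Nz/t)|\right),\qquad y=\Im(z).
\]

\begin{theoremA}
Let $(f,g)$ be a Yoshida pair over $\Q$ of weights $k\ge l\ge2$, and let $N$ be the least common multiple of the two levels. Let $0\ne F\in Y[f,g]$ have Fourier coefficients in a CM field.
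\begin{enumerate}
\item If $k>l$, then $\pi^2\langle F,F\rangle/\langle f,f\rangle$ is a totally positive algebraic number and~\eqref{e:saha} holds.
\item If $k=l$, then $\langle u_Nf,g\rangle\neq0$, the ratio $\pi^2\langle F,F\rangle/\langle u_Nf,g\rangle$ is algebraic, and
\[
\sigma\left(\frac{\pi^2\langle F,F\rangle}{\langle u_Nf,g\rangle}\right)=\frac{\pi^2\langle \sg F,\sg F\rangle}{\langle u_N\,\sg f,\sg g\rangle},\qquad\sigma\in\Aut(\C).
\]
\item If $g$ is the twist of $f$ by the character of a real quadratic field with fundamental unit $\varepsilon$, then
\[
\frac{\pi^2\langle F,F\rangle}{\langle f,f\rangle}\in\Qb^\times\cdot\log\varepsilon .
\]
In particular, this ratio is transcendental.
\end{enumerate}
\end{theoremA}

For example, let $f$ be the newform of weight $2$ and level $11$, and let $g$ be its twist by $\left(\frac5\cdot\right)$. Both are special at $11$. By~\cite[\S4]{Sa} they have a non-zero Yoshida lift $F$ of scalar weight $2$ with coefficients in a CM field. Then $\pi^2\langle F,F\rangle/\langle f,f\rangle$ is a non-zero algebraic multiple of $\log\frac{1+\sqrt5}2$. So $m\ge2$ is the exact range of validity of Saha's theorem.

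The full result is Theorem~\ref{t:main}. It holds over every $K$, in every even degree and in all weights, and it makes no assumption on Fourier coefficients. For instance, if $k_{i,v}>l_{i,v}$ for all $i$ and $v$, it gives the reciprocity law for
\[
\frac{\pi^{2dr^2}\langle F,F'\rangle}{\langle f_1,f_1\rangle\cdots\langle f_r,f_r\rangle},\qquad F,F'\in Y[\mathbf f,\mathbf g].
\]
If $f$ has the larger weight at some places and $g$ at the others, then norms of quaternionic forms replace $\langle f,f\rangle$ (Corollary~\ref{c:mixed}).

The proof uses no theorem on critical values for $\Sp_{2n}$. The standard $L$-function of $F$ has a pole at $s=1$, and this forces $F$ to be a sum of theta series of totally definite quadratic spaces. The group $\Aut(\C)$ acts explicitly on these series. The Rallis inner product formula expresses their inner products through an $L$-value at $s=1$ and finitely many local integrals. We do not evaluate the local integrals. It suffices to see that they are values of rational functions, on whose coefficients $\Aut(\C)$ acts. The outcome is Theorem~\ref{t:norm}, which applies to more general cusp forms with such a pole.

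\subsection{Further remarks}
Combining the rationality of theta lifts with the Rallis formula is a well-established route to period relations; see Harris~\cite{Ha}. For Yoshida lifts the Rallis formula was used in~\cite{GI} and~\cite{HN}. The appeal to Kronecker's limit formula in part (ii) of Theorem A follows Beilinson~\cite{Be}. Regulators attached to Siegel forms of weight $(k,2)$ also occur in the work of Horawa and Prasanna~\cite{HP} on non-endoscopic forms.

We expect $\pi^2\langle F,F\rangle/\langle f,f\rangle$ to be transcendental for every pair of equal weights over $\Q$. We prove this only for real quadratic twists and for pairs with complex multiplication by the same field (Theorem~\ref{t:trans}). Also, Corollary~\ref{c:mixed} asserts algebraicity only; the reciprocity law in that case is the one in Theorem~\ref{t:main}(i).

\section{Notations and basic facts on Hilbert--Siegel cusp forms}

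\subsection{Notations}
Let $\A=K_\infty\times\A_\fin$ be the adele ring of $K$. For finite $v$, let $\mathcal O_v$ be the ring of integers of $K_v$ and $q_v$ the size of its residue field. The letter $S$ denotes a finite set of finite places, and $L^S$, $\zeta^S=\zeta_K^S$ are Euler products over the finite places outside $S$. Let $\psi$ be the character of $K\backslash\A$ with $\psi_v(x)=e^{2\pi ix}$ for $v\in\ba$.

For $\sigma\in\Aut(\C)$ define $\sigma^*\in\Aut(\C)$ by
\[
\sigma^*(z)=\overline{\sigma(\bar z)}.
\]
It agrees with $\sigma$ on every totally real or CM field, and so on all roots of unity.

Throughout, $n\ge2$ is \emph{even} and $G_n=\Sp_{2n}$ over $K$. Let $\epsilon\in\widehat\Z^\times$ be the image of $\sigma$ under the cyclotomic character, so that $\sigma(\psi(x))=\psi(\epsilon x)$ for $x\in\A_\fin$. For $\alpha\in G_n(\A_\fin)$ put
\[
\alpha^\sigma=\mat{\epsilon I_n}00{I_n}\,\alpha\,\mat{\epsilon I_n}00{I_n}^{-1}.
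\]
Note that $\alpha^{\sigma^*}=\alpha^\sigma$.

\subsection{Hilbert--Siegel cusp forms}
A \emph{weight} is a family $\kappa=(\kappa_v)_{v\in\ba}$ of integer vectors with $\kappa_{v,1}\ge\dots\ge\kappa_{v,n}\ge n$. Put $|\kappa|=\sum_{v,j}\kappa_{v,j}$. For each such vector $\nu$, fix a model $(\rho_\nu,W_\nu)$ over $\Q$ of the irreducible representation of $\GL_n$ of highest weight $\nu$. Fix also a positive definite symmetric $\Q$-bilinear form on $W_\nu$ with $(\rho_\nu(a)w,w')=(w,\rho_\nu(a^t)w')$. Taking tensor products gives a representation $\rho_\kappa$ of $\GL_n(\C)^\ba$ on $W_\kappa=\C\otimes\bigotimes_vW_{\kappa_v}$, with a bilinear form $(\ ,\ )$.

Define $\sg\kappa$ by $(\sg\kappa)_{\sigma\circ v}=\kappa_v$; thus $\sgs\kappa=\sg\kappa$. Let $\sigma:W_\kappa\to W_{\sg\kappa}$ act by $\sigma$ on $\C$ and move the factor in position $v$ to position $\sigma\circ v$. Then
\begin{equation}\label{e:W}
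\sigma\big((w,\overline{w'})\big)=(\sigma w,\overline{\sigma^*w'}).
\end{equation}

Let $\H_n$ be the Siegel upper half space and $J(\mat ABCD,Z)=CZ+D$. A modular form of weight $\kappa$ is a holomorphic function $F:\H_n^\ba\to W_\kappa$ with $F(\gamma Z)=\rho_\kappa(J(\gamma,Z))F(Z)$ for $\gamma$ in some congruence subgroup $\Gamma$ of $G_n(K)$. It has an expansion
\[
F(Z)=\sum_{T}a(F,T)\,e^{2\pi i\sum_v\tr(T_vZ_v)}
\]
over symmetric matrices $T$ with entries in $K$. We let $\sg F$ be the series, formal for the moment, with coefficients $\sigma(a(F,T))$. Let $S_\kappa$ be the space of cusp forms of all levels. With $d\mu$ an invariant measure, put
\[
\langle F,F'\rangle=\frac1{\vol(\Gamma\backslash\H_n^\ba)}\int_{\Gamma\backslash\H_n^\ba}\big(\rho_\kappa(\Im\, Z)F(Z),\overline{F'(Z)}\big)\,d\mu(Z).
\]

\subsection{Adelization and Hecke eigenvalues}\label{s:adel}
By strong approximation, a modular form $F$ corresponds to a unique smooth function $\Phi_F$ on $G_n(K)\backslash G_n(\A)$ with $\Phi_F(\alpha)=\rho_\kappa(J(\alpha,iI_n))^{-1}F(\alpha\cdot iI_n)$ for $\alpha\in G_n(K_\infty)$. Right translation gives an action of $G_n(\A_\fin)$ on modular forms. A form is cuspidal if and only if the expansions of all its translates involve only non-singular $T$. For cusp forms, $\langle F,F'\rangle=\int(\Phi_F,\overline{\Phi_{F'}})$ with respect to the Tamagawa measure.

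Thus $S_\kappa$ is unitary and admissible, and is a direct sum of irreducible submodules. The irreducible submodules $\mathcal E$ correspond bijectively to the irreducible spaces $\Pi$ of cusp forms on $G_n(\A)$ whose archimedean component is the irreducible lowest weight module $\pi_\kappa$ of weight $\kappa$. Namely, $\mathcal E$ consists of the $F$ such that the coordinates of $\Phi_F$ lie in $\Pi$. At a real place $v$, every $\mathrm U(n)$-type of $\pi_\kappa$ occurs in $\rho_{\kappa_v}\otimes\mathrm{Sym}(\mathrm{Sym}^2\C^n)$. So all entries of its highest weight are at least $n$.

An \emph{eigensystem} $\xi$ is a family of characters of the spherical Hecke algebras of $G_n(K_v)$, given for almost all $v$. Equivalently, it is a family of standard Euler factors $P_v(q_v^{-s})^{-1}$, with $P_v$ a polynomial of degree $2n+1$. For a Hecke character $\chi$ unramified outside $S$, put $L^S(s,\xi\otimes\chi)=\prod_{v\notin S}P_v(\chi(\varpi_v)q_v^{-s})^{-1}$, where $\varpi_v$ is a uniformizer. Let $S_\kappa[\xi]$ be the submodule of forms that are spherical eigenforms with eigenvalues $\xi_v$ for almost all $v$.

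We define $\sg\xi$ by applying $\sigma$ to the eigenvalues of the double coset operators. The half sum of the positive roots of $G_n$ is integral, so the Satake isomorphism is defined over $\Q$. Hence the polynomials of $\sg\xi$ are the $\sigma(P_v)$.

\begin{definition}\label{d:polar}
Let $\chi$ be a Hecke character with $\chi^2=1$ which is trivial at all real places. We call $(\xi,\chi,S)$ \emph{polar} if $\xi$ is defined and $\chi$ is unramified outside $S$, and $L^{S'}(s,\xi\otimes\chi)$ has a simple pole at $s=1$ for every finite $S'\supset S$.
\end{definition}

\section{Theta series and arithmeticity}

\subsection{Theta series}\label{s:theta}
Let $V$ be a quadratic space of dimension $2n$ over $K$, with bilinear form $(\ ,\ )_V$, discriminant character $\chi_V$ and orthogonal group $H$. For $x\in V^n$ put $T(x)=\frac12((x_i,x_j)_V)$. The Weil representation $\omega$ of $G_n(\A)\times H(\A)$ on the Schwartz space $\mathcal S(V(\A)^n)$ satisfies
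\begin{equation}\label{e:weil}
\omega(h)\varphi(x)=\varphi(h^{-1}x),\quad
\omega\mat1b01\varphi(x)=\psi(\tr\,bT(x))\varphi(x),\quad
\omega\mat10b1=\mathcal F^{-1}\omega\mat1{-b}01\mathcal F,
\end{equation}
where $\mathcal F$ is the Fourier transform. We give $V(K_v)^n$ the self-dual measure. For finite $v$ and a lattice $L\subset V(K_v)$ with dual $L^*$, the volume of $L^n$ is $[L^*:L]^{-n/2}$. This is rational because $n$ is even. The theta kernel is $\Theta(\alpha,h;\varphi)=\sum_{x\in V^n}\omega(\alpha,h)\varphi(x)$.

Suppose now that $V$ is totally positive definite. The theta lift of an automorphic form $\phi$ on $H(\A)$ is
\[
\Theta(\varphi,\phi)(\alpha)=\int_{H(K)\backslash H(\A)}\Theta(\alpha,h;\varphi)\phi(h)\,dh,
\]
where $dh$ is the Tamagawa measure, of total mass $1$. Write $dh=dh_\infty\,dh_\fin$ with $\vol(H(K_\infty))=1$. If $U\subset H(\A_\fin)$ is a compact open subgroup, then $1=\vol(U)\sum_i|\Gamma_i|^{-1}$ for finitely many finite groups $\Gamma_i$. So $\vol(U)$ is rational. We factor $dh_\fin=\prod dh_v$ so that compact open sets have rational volume at each place, and $\vol(H(\mathcal O_v))=1$ for almost all $v$.

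Let $\mathcal H_\kappa$ be the space of pluriharmonic polynomial maps $P:V^n\otimes_\Q\C\to W_\kappa$ such that
\[
P(xa)=\prod_v(\det a_v)^{-n}\,\rho_\kappa(a^t)P(x),\qquad a\in\GL_n(K\otimes_\Q\C)=\GL_n(\C)^\ba .
\]
These are homogeneous of degree $e=|\kappa|-dn^2$, and $H(K_\infty)$ acts on them by $(hP)(x)=P(h^{-1}x)$. Let $(P_i)$ be a basis of $\mathcal H_\kappa$ and $(\ell_i)$ the dual basis. On $V(K_\infty)^n$ put $\|x\|^2=\sum_v\tr\,T(x_v)$ and $\varphi_0(x)=e^{-2\pi\|x\|^2}$.

We need the following results of Kashiwara and Vergne~\cite{KV}. The representation $\mathcal H_\kappa$ is irreducible. For an irreducible representation $\tau_\infty$ of $H(K_\infty)$, the Harish-Chandra module $(\omega_\infty\otimes\tau_\infty)^{H(K_\infty)}$ is zero or irreducible. It is isomorphic to $\pi_\kappa$ if and only if $\tau_\infty\simeq\mathcal H_\kappa^\vee$. In that case $\sum_iP_i\varphi_0\otimes\ell_i$ is a holomorphic vector of weight $\kappa$, and its coordinates generate the module.

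Let $\mathcal M_\kappa(V)$ be the space of locally constant functions $\bp:H(\A_\fin)\to\mathcal H_\kappa$ with $\bp(\gamma h)=\gamma\bp(h)$ for $\gamma\in H(K)$. The group $H(\A_\fin)$ acts on it by right translation. For $\ell\in\mathcal H_\kappa^\vee$, the function $\phi_{\bp,\ell}(h)=\ell(h_\infty^{-1}\bp(h_\fin))$ is an automorphic form on $H(\A)$. In this way the irreducible submodules $M\subset\mathcal M_\kappa(V)$ correspond to the irreducible spaces $\tau_M\simeq\mathcal H_\kappa^\vee\otimes M$ of automorphic forms with archimedean component $\mathcal H_\kappa^\vee$.

For $\varphi\in\mathcal S(V(\A_\fin)^n)$, the function
\begin{equation}\label{e:adelictheta}
\sum_i\Theta(P_i\varphi_0\otimes\varphi,\ \phi_{\bp,\ell_i})
\end{equation}
is the adelization of a modular form $\theta(\varphi,\bp)$ of weight $\kappa$. We have $\sum_i\phi_{\bp,\ell_i}(h)P_i(h_\infty^{-1}x)=\bp(h_\fin)(x)$, so its Fourier coefficients are
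\begin{equation}\label{e:fourier}
a(\theta(\varphi,\bp),T)=\int_{H(K)\backslash H(\A_\fin)}\ \sum_{x\in V^n,\ T(x)=T}\varphi(h^{-1}x)\,\bp(h)(x)\,dh .
\end{equation}
Also $\alpha\cdot\theta(\varphi,\bp)=\theta(\omega(\alpha)\varphi,\bp)$ for $\alpha\in G_n(\A_\fin)$. Let $\theta(M)$ be the span of the $\theta(\varphi,\bp)$ with $\bp\in M$. By the results of Kashiwara and Vergne, the coordinates of their adelizations generate the whole theta lift of $\tau_M$. If $0\ne\theta(M)\subset S_\kappa[\xi]$, then the unramified theta correspondence~\cite{Ra82} gives, for large $S$,
\begin{equation}\label{e:unram}
L^S(s,\xi\otimes\chi_V)=\zeta^S(s)L^S(s,\tau_M).
\end{equation}

\subsection{Some results on arithmeticity}
Put $\sg\varphi=\sigma\circ\varphi$ and $\sg P=\sigma\circ P\circ(1\otimes\sigma)^{-1}$. The map $1\otimes\sigma$ carries the factor of $V\otimes_\Q\C$ indexed by $v$ to the one indexed by $\sigma\circ v$, compatibly with the quadratic forms. So $P\mapsto\sg P$ is a $\sigma$-linear bijection $\mathcal H_\kappa\to\mathcal H_{\sg\kappa}$. It commutes with $H(K)$, and $\sg P(x)=\sigma(P(x))$ for $x\in V^n$. Applying it to values, we get a $\sigma$-linear bijection $\bp\mapsto\sg\bp$ from $\mathcal M_\kappa(V)$ to $\mathcal M_{\sg\kappa}(V)$ that commutes with $H(\A_\fin)$.

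\begin{lemma}\label{l:theta}
Let $F=\theta(\varphi,\bp)$ and $\sigma\in\Aut(\C)$.
\begin{enumerate}
\item $\sg F=\theta(\sg\varphi,\sg\bp)$.
\item $\sg(\alpha\cdot F)=\alpha^\sigma\cdot\sg F$ for all $\alpha\in G_n(\A_\fin)$.
\item If $F\in S_\kappa[\xi]$, then $\sg F\in S_{\sg\kappa}[\sg\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in~\eqref{e:fourier} is finite, and the integral is a finite sum with rational weights. This proves (i).

For (ii), it is enough to show that $\sigma\,\omega(\alpha)\,\sigma^{-1}=\omega(\alpha^\sigma)$ on $\mathcal S(V(K_v)^n)$ for each finite $v$. The two kinds of unipotent matrices in~\eqref{e:weil} generate $G_n(K_v)$. Conjugation by $\sigma$ clearly takes $\omega\mat1b01$ to $\omega\mat1{\epsilon b}01$. It takes $\mathcal F$ to $D\mathcal F$, where $D\varphi(x)=\varphi(\epsilon x)$. Hence it takes $\omega\mat10b1$ to
\[
\mathcal F^{-1}D^{-1}\omega\mat1{-\epsilon b}01D\mathcal F=\mathcal F^{-1}\omega\mat1{-\epsilon^{-1}b}01\mathcal F=\omega\mat10{\epsilon^{-1}b}1,
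\]
as required.

By (ii), every translate of $\sg F$ is the conjugate of a translate of $F$. So $\sg F$ is cuspidal if $F$ is. The automorphism $\alpha\mapsto\alpha^\sigma$ preserves $G_n(\mathcal O_v)$ and fixes diagonal matrices, so it preserves each double coset of $G_n(\mathcal O_v)$. This gives (iii).
\end{proof}

Define invariant inner products on $\mathcal H_\kappa$ and $\mathcal M_\kappa(V)$ by
\[
[P,P']=\pi^e\int_{V(K_\infty)^n}(P(x),\overline{P'(x)})\,\varphi_0(x)^2\,dx,\qquad
\{\bp,\bp'\}=\int_{H(K)\backslash H(\A_\fin)}[\bp(h),\bp'(h)]\,dh .
\]

\begin{lemma}\label{l:gauss}
We have $\sigma(\{\bp,\bp'\})=\{\sg\bp,\sgs\bp'\}$. If $M\subset\mathcal M_\kappa(V)$ is irreducible, then $\sg M\simeq\sgs M$.
\end{lemma}

\begin{proof}
Choose coordinates on $V(K_\infty)^n$ from a $\Q$-basis of $V^n$. The quadratic form $\|x\|^2$ then has rational coefficients, and so does its Laplacian $\nabla^2$. The polynomial $R(x)=(P(x),\overline{P'(x)})$ is homogeneous of degree $2e$. Since $\int\varphi_0^2\,dx=2^{-dn^2}$, the formula for Gaussian moments gives
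\[
[P,P']=\frac{(\nabla^2)^eR}{2^{dn^2}\,16^e\,e!}.
\]
By~\eqref{e:W}, applied at the points $x\in V^n$, the polynomial attached to $(\sg P,\sgs P')$ is obtained by applying $\sigma$ to the coefficients of $R$. Hence $\sigma([P,P'])=[\sg P,\sgs P']$. The first claim follows because the measure is rational. It shows that the irreducible submodules $\sg M$ and $\sgs M$ of $\mathcal M_{\sg\kappa}(V)$ are not orthogonal, so they are isomorphic.
\end{proof}

\subsection{Forms whose standard $L$-function has a pole}

\begin{proposition}\label{p:span}
Let $(\xi,\chi,S)$ be polar and let $\mathcal E\subset S_\kappa[\xi]$ be an irreducible submodule. Then $\mathcal E=\theta(M)$ for some totally positive definite $V$ of dimension $2n$ with $\chi_V=\chi$, and some irreducible $M\subset\mathcal M_\kappa(V)$.
\end{proposition}

\begin{proof}
Let $\Pi$ correspond to $\mathcal E$. Its partial standard $L$-function twisted by $\chi$ has a pole at $s=1$. By Kudla and Rallis~\cite[Thm.~7.2.5]{KR}, there is then a space $V$ of dimension $2n$ with $\chi_V=\chi$ such that the functions
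\[
h\longmapsto\int_{G_n(K)\backslash G_n(\A)}\overline{\Theta(\alpha,h;\varphi)}\,\Phi(\alpha)\,d\alpha,\qquad\Phi\in\Pi,
\]
span a non-zero space $\tau$. In particular, $\Pi_v$ is a quotient of $\omega_v$ for each $v\in\ba$.

Let $(2n-b,b)$ be the signature of $V$ at such a place. The integer $b$ is even, since $\chi_v=1$ and $n$ is even. By Howe~\cite[\S4]{Ho}, some $\mathrm U(n)$-type of $\Pi_v$ occurs in the space of joint harmonics. The highest weight of such a type is
\[
(n-b,\dots,n-b)+(a_1,\dots,a_n),
\]
where at most $n-b/2$ of the $a_j$ exceed $1$; see~\cite{KV} and~\cite[\S2]{Pa}. By Section~\ref{s:adel}, $a_j\ge b$ for all $j$. This is impossible if $b\ge2$. So $V$ is totally positive definite.

As $V$ is anisotropic, $\tau$ is cuspidal. M{\oe}glin~\cite{Moe} proved that a non-zero cuspidal theta lift $\tau$ of $\Pi$ is irreducible, and that its theta lift back to $G_n(\A)$ equals $\Pi$. Since $\Pi_\infty\simeq\pi_\kappa$, we get $\tau_\infty\simeq\mathcal H_\kappa^\vee$. Thus $\tau=\tau_M$ for some $M$. Then $\theta(M)$ is a non-zero submodule of $\mathcal E$, and hence equals $\mathcal E$.
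\end{proof}

\section{Inner products of theta series}

\subsection{Local zeta integrals}
Let $v$ be finite and let $\tau_v$ be an irreducible admissible representation of $H(K_v)$. Take a matrix coefficient $c$ of $\tau_v$ and $\varphi,\varphi'\in\mathcal S(V(K_v)^n)$. The doubling integral of the standard Siegel--Weil section attached to $\varphi\otimes\overline{\varphi'}$ is
\[
Z_v(s;\varphi,\varphi',c)=\int_{H(K_v)}\langle\omega(h)\varphi,\varphi'\rangle\,c(h)\,q_v^{-j_v(h)(s-1/2)}\,dh .
\]
Here $q_v^{-j_v(h)}$ is the absolute value of the determinant of the Levi part of $(h,1)$, in the Iwasawa decomposition of $\mathrm O(V\oplus-V)(K_v)$ relative to the stabilizer of the diagonal. The function $j_v:H(K_v)\to\Z$ is locally constant and does not depend on $\varphi,\varphi',c$. The Pl\"ucker coordinates of the graph of $h$ show that $q_v^{j_v(h)}$ is comparable to the largest absolute value of a minor of $h$. So $j_v$ is bounded below and has compact fibres.

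By~\cite{LR,Ya}, the integral converges for large $\mathrm{Re}(s)$ to a rational function of $q_v^{-s}$, and $Z_v(s;\varphi,\varphi',c)/L(s+\frac12,\tau_v)$ is entire. Call $\tau_v$ \emph{regular} if all these integrals are holomorphic at $s=\frac12$.

\begin{lemma}\label{l:local}
If $\tau_v$ is regular, then so is $\sg\tau_v=\tau_v\otimes_{\C,\sigma}\C$, and
\[
\sigma\big(Z_v(\tfrac12;\varphi,\varphi',c)\big)=Z_v(\tfrac12;\sg\varphi,\sgs\varphi',\sigma\circ c).
\]
\end{lemma}

\begin{proof}
Put $X=q_v^{1/2-s}$. Then $Z_v(s;\varphi,\varphi',c)$ is the Laurent series $\sum_jz_jX^j$, where $z_j$ is the integral of $\langle\omega(h)\varphi,\varphi'\rangle c(h)$ over the compact open set $j_v^{-1}(j)$. The measure on $V(K_v)^n$ is rational, so
\[
\sigma(\langle\omega(h)\varphi,\varphi'\rangle)=\langle\omega(h)\,\sg\varphi,\sgs\varphi'\rangle .
\]
The measure on $H(K_v)$ is rational too. Hence the series for the conjugate data is $\sum_j\sigma(z_j)X^j$.

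By regularity, $B(X)\sum_jz_jX^j=A(X)$ for Laurent polynomials $A$, $B$ with $B(1)\neq0$. Apply $\sigma$ to the coefficients of this identity. It follows that the conjugate series is a rational function with the finite value $\sigma(A(1)/B(1))$ at $X=1$. Finally, every matrix coefficient of $\sg\tau_v$ has the form $\sigma\circ c$.
\end{proof}

\subsection{The Rallis inner product formula}
From now on ``$S$ large'' includes the requirement that all data and measures in sight be unramified outside $S$. The next theorem is the Rallis inner product formula of~\cite[\S1, \S11]{GQT}, in the case where the orthogonal and the symplectic space both have dimension $2n$. It is stated there under the hypotheses that the lifts to smaller symplectic groups vanish and that the local lifts do not. Both follow from our hypothesis, the first by the tower property~\cite{Ra84}.

\begin{theorem}[Gan--Qiu--Takeda~\cite{GQT}]\label{t:gqt}
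Let $V$ be totally positive definite. Let $\tau$ be an irreducible automorphic representation of $H(\A)$ whose theta lift to $G_n(\A)$ is non-zero and cuspidal. Then the complete standard $L$-function $L(s,\tau)$ is holomorphic at $s=1$. For factorizable $\varphi,\varphi'\in\mathcal S(V(\A)^n)$ and $\phi,\phi'\in\tau$, write $\langle\tau(h)\phi,\phi'\rangle=c_\infty(h_\infty)\prod_{v\nmid\infty}c_v(h_v)$. Then for $S$ large,
\[
\langle\Theta(\varphi,\phi),\Theta(\varphi',\phi')\rangle=Z_\infty\cdot\lim_{s\to1/2}\frac{L^S(s+\frac12,\tau)}{\prod_{j=1}^n\zeta^S(2s+2j-1)}\prod_{v\in S}Z_v(s;\varphi_v,\varphi'_v,c_v),
\]
where $Z_\infty=\int_{H(K_\infty)}\langle\omega(h)\varphi_\infty,\varphi'_\infty\rangle c_\infty(h)\,dh$.
\end{theorem}

Let $M\simeq M'$ be irreducible submodules of $\mathcal M_\kappa(V)$ whose local components are all regular. Take $\bp\in M$, $\bp'\in M'$ and factorizable $\varphi,\varphi'\in\mathcal S(V(\A_\fin)^n)$. On $\prod_{v\in S}H(K_v)$ we can write $\{h\bp,\bp'\}$ as a finite sum $\sum_t\prod_{v\in S}c_{t,v}(h_v)$ of products of matrix coefficients. Put
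\[
Z_S(\varphi,\bp;\varphi',\bp')=\sum_t\prod_{v\in S}Z_v(\tfrac12;\varphi_v,\varphi'_v,c_{t,v}).
\]
This is the value at $s=\frac12$ of a single integral over $\prod_{v\in S}H(K_v)$, so it does not depend on the decomposition. Lemmas~\ref{l:gauss} and~\ref{l:local} give
\begin{equation}\label{e:ZS}
\sigma\big(Z_S(\varphi,\bp;\varphi',\bp')\big)=Z_S(\sg\varphi,\sg\bp;\sgs\varphi',\sgs\bp').
\end{equation}

\begin{proposition}\label{p:rallis}
Let $M\subset\mathcal M_\kappa(V)$ be irreducible, with $0\ne\theta(M)\subset S_\kappa$.
\begin{enumerate}
\item For $S$ large, $L^S(s,\tau_M)$ is holomorphic at $s=1$. It is non-zero there if and only if $\tau_{M,v}$ is regular for all $v\in S$.
\item Suppose that all $\tau_{M,v}$ are regular. Let $M'\simeq M$ be a submodule of $\mathcal M_\kappa(V)$ with $\theta(M')\subset S_\kappa$. Then for $\bp\in M$, $\bp'\in M'$, factorizable $\varphi,\varphi'$ and $S$ large,
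\[
\langle\theta(\varphi,\bp),\theta(\varphi',\bp')\rangle=b_S\,\pi^{-|\kappa|-dn}\,L^S(1,\tau_M)\,Z_S(\varphi,\bp;\varphi',\bp'),
\]
where $b_S\in\Q^\times$ depends only on $K$, $n$ and $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{t:gqt} applies to $\tau_M$. Local $L$-factors have no zeros, so $L^S(s,\tau_M)$ is holomorphic at $1$. If it is non-zero there, then no $L(s,\tau_{M,v})$ with $v\in S$ has a pole at $1$, and these $\tau_{M,v}$ are regular. Conversely, suppose that they are regular. Applying Theorem~\ref{t:gqt} to the norm of a non-zero lift shows that $L^S(1,\tau_M)\ne0$. This proves (i).

For (ii), first let $M'=M$. Apply Theorem~\ref{t:gqt} to the coordinates of~\eqref{e:adelictheta} and add the results. The tensor $\sum_iP_i\varphi_0\otimes\phi_{\bp,\ell_i}$ is fixed by $H(K_\infty)$, so the integration over $H(K_\infty)$ may be dropped. For $h\in H(\A_\fin)$, what remains of the archimedean factor and the matrix coefficient is
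\[
\sum_{i,j}\pi^{-e}[P_i,P_j]\,\langle\phi_{h\bp,\ell_i},\phi_{\bp',\ell_j}\rangle=\pi^{-e}\{h\bp,\bp'\}.
\]
So the inner product equals $\pi^{-e}L^S(1,\tau_M)Z_S/\prod_{j=1}^n\zeta^S(2j)$. By the Siegel--Klingen theorem, $\zeta^S(2j)\in\pi^{2jd}\sqrt{d_K}\,\Q^\times$, where $d_K$ is the discriminant of $K$. As $n$ is even, the product of these values lies in $\pi^{dn(n+1)}\Q^\times$. The formula follows, since $e+dn(n+1)=|\kappa|+dn$.

Now let $M'\neq M$, and choose an isomorphism $\iota:M\to M'$. For $t\in\C$, the submodule $M_t=(1+t\iota)M$ is isomorphic to $M$ and $\theta(M_t)\subset S_\kappa$. Moreover $\theta(M_t)\ne0$ for all but at most one $t$. Apply the case already proved to $(1+t\iota)\bp$ and $(1+t\iota)\iota^{-1}\bp'$. Both sides are linear combinations of $1$, $t$, $\bar t$, $t\bar t$. Comparing the coefficients of $\bar t$ gives the result.
\end{proof}

\subsection{The reciprocity law for inner products}
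For a polar triple $(\xi,\chi,S)$ put
\[
\Omega^S(\xi)=\pi^{-|\kappa|-dn}\,\lim_{s\to1}\frac{L^S(s,\xi\otimes\chi)}{\zeta^S(s)}\ \in\C^\times .
\]

\begin{theorem}\label{t:norm}
Let $n$ be even and $\kappa$ any weight. Let $(\xi,\chi,S)$ be polar with $S_\kappa[\xi]\neq0$, and let $\sigma\in\Aut(\C)$. Then $(\sg\xi,\chi,S)$ is polar, and $F\mapsto\sg F$ is a bijection $S_\kappa[\xi]\to S_{\sg\kappa}[\sg\xi]$. For all $F,F'\in S_\kappa[\xi]$,
\begin{equation}\label{e:norm}
\sigma\left(\frac{\langle F,F'\rangle}{\Omega^S(\xi)}\right)=\frac{\langle\sg F,\sgs F'\rangle}{\Omega^S(\sg\xi)} .
\end{equation}
\end{theorem}

\begin{proof}
By Definition~\ref{d:polar}, the Euler factors of $\xi\otimes\chi$ outside $S$ are finite at $s=1$. The automorphism $\sigma$ carries their values to those for $\sg\xi\otimes\chi$. So we may enlarge $S$ freely.

Let $\mathcal E\subset S_\kappa[\xi]$ be irreducible, and write $\mathcal E=\theta(M)$ as in Proposition~\ref{p:span}. By Lemma~\ref{l:theta}, $\theta(\sg M)=\sg{\mathcal E}$ is a non-zero submodule of $S_{\sg\kappa}[\sg\xi]$, and $\theta(\sgs M)\subset S_{\sg\kappa}$. By~\eqref{e:unram} and Proposition~\ref{p:rallis}(i), all local components of $M$ are regular. By Lemma~\ref{l:local}, so are those of $\sg M$. Proposition~\ref{p:rallis}(i) and~\eqref{e:unram}, applied to $\sg M$, now show that $(\sg\xi,\chi,S)$ is polar. Since $S_\kappa[\xi]$ is the sum of its irreducible submodules, $\sigma$ maps it into $S_{\sg\kappa}[\sg\xi]$. The same argument for $\sigma^{-1}$ gives bijectivity.

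Next we prove~\eqref{e:norm} for $F,F'\in\mathcal E$. By additivity we may take $F=\theta(\varphi,\bp)$ and $F'=\theta(\varphi',\bp')$, with $\bp,\bp'\in M$ and $\varphi,\varphi'$ factorizable. Apply Proposition~\ref{p:rallis}(ii) to the pair $(M,M)$, and then to the pair $(\sg M,\sgs M)$. The second application is allowed by Lemma~\ref{l:gauss}. We obtain
\[
\frac{\langle F,F'\rangle}{\Omega^S(\xi)}=b_S\,Z_S(\varphi,\bp;\varphi',\bp'),\qquad
\frac{\langle\sg F,\sgs F'\rangle}{\Omega^S(\sg\xi)}=b_S\,Z_S(\sg\varphi,\sg\bp;\sgs\varphi',\sgs\bp').
\]
So~\eqref{e:norm} follows from~\eqref{e:ZS}.

Finally, for arbitrary $F,F'\in S_\kappa[\xi]$ put
\[
B(F,F')=\frac{\langle F,F'\rangle}{\Omega^S(\xi)}-\sigma^{-1}\left(\frac{\langle\sg F,\sgs F'\rangle}{\Omega^S(\sg\xi)}\right).
\]
This form is sesquilinear. It is $G_n(\A_\fin)$-invariant, by Lemma~\ref{l:theta}(ii) and the identity $\alpha^{\sigma^*}=\alpha^\sigma$. We have shown that it vanishes on $\mathcal E\times\mathcal E$ for every irreducible $\mathcal E$. Let $\mathcal E\ne\mathcal E'$ be irreducible. If they are not isomorphic, then $B$ vanishes on $\mathcal E\times\mathcal E'$ by Schur's lemma, as both are unitary. If $\iota:\mathcal E\to\mathcal E'$ is an isomorphism, then $B$ vanishes on $(1+t\iota)\mathcal E$ for all $t\in\C$. The coefficient of $\bar t$ again shows that it vanishes on $\mathcal E\times\mathcal E'$. Hence $B=0$.
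\end{proof}

\begin{remark}\label{r:basis}
Suppose that the eigenvalues $\xi$ are algebraic. For a compact open subgroup $U$, the finite dimensional space $S_\kappa[\xi]^U$ is then stable under $\Aut(\C/\Qb)$. Its reduced echelon basis, relative to an enumeration of the coordinates of the Fourier coefficients, is fixed by that group. So $S_\kappa[\xi]$ is spanned by forms with algebraic Fourier coefficients.
\end{remark}

\begin{remark}
Only $\chi=1$ is used below. With $n=2$ and $\chi\ne1$, Theorem~\ref{t:norm} covers Yoshida's lifts from a totally real quadratic extension of $K$. There $\Omega^S(\xi)$ is a power of $\pi$ times a value of an Asai $L$-function.
\end{remark}

\section{Ratios of Petersson norms and special $L$-values}

\subsection{The main result}
Let $(f,g)$ be a Yoshida pair, and let $S$ contain the set $S_0$ of places dividing the two levels. Since $\pi_f\not\simeq\pi_g$, the function $L^S(s,\pi_f\times\pi_g^\vee)$ is holomorphic and non-zero at $s=1$, by Jacquet--Shalika~\cite{JS} and Shahidi~\cite{Sha}. Put
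\[
\Lambda(f,g)=\pi^{-2d-\sum_v\max(k_v,l_v)}\,L^{S_0}(1,\pi_f\times\pi_g^\vee)\ \in\C^\times .
\]

\begin{theorem}\label{t:main}
Let $(f_i,g_i)$, $1\le i\le r$, be Yoshida pairs over a totally real field $K$ of degree $d$, such that the integers~\eqref{e:hc} are distinct for each $v$. Let $F,F'\in Y[\mathbf f,\mathbf g]$ and $\sigma\in\Aut(\C)$. Then $\sg F\in Y[\sg{\mathbf f},\sg{\mathbf g}]$ and
\begin{equation}\label{e:main}
\sigma\left(\frac{\pi^{2dr^2}\langle F,F'\rangle}{\prod_{i=1}^r\Omega(f_i,g_i)}\right)=\frac{\pi^{2dr^2}\langle\sg F,\sgs F'\rangle}{\prod_{i=1}^r\Omega(\sg f_i,\sg g_i)} .
\end{equation}
Here, for each pair and its conjugates, $\Omega(f,g)$ may be any of the following non-zero numbers:
\begin{enumerate}
\item $\Lambda(f,g)$, for arbitrary weights;
\item $\langle f,f\rangle$, if $k_v>l_v$ for all $v\in\ba$;
\item $\langle u_Nf,g\rangle$, if $K=\Q$ and $k=l$, where $N$ is the least common multiple of the levels.
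\end{enumerate}
In particular, the ratio in~\eqref{e:main} is algebraic whenever $F$ and $F'$ have algebraic Fourier coefficients.
\end{theorem}

For the next statement, let $\pi_f$ be square integrable at some finite place, and let $\emptyset\ne I\subset\ba$. Then $\pi_f$ transfers to a quaternion algebra whose split real places are exactly those in $I$. Following Shimura~\cite{Sh83}, let $Q(f,I)\in\C^\times/\Qb^\times$ be the Petersson norm of a non-zero $\Qb$-rational holomorphic form in this transfer; see also~\cite{Yo95}. In this normalization $Q(f,\ba)=\langle f,f\rangle$.

\begin{corollary}\label{c:mixed}
Let $(f,g)$ be a Yoshida pair with $\pi_f$ and $\pi_g$ both square integrable at some finite place. Suppose that $k_v\ne l_v$ for all $v$, and that $I=\{v:k_v>l_v\}$ is neither empty nor all of $\ba$. If $F\in Y[f,g]$ has algebraic Fourier coefficients, then
\[
\frac{\pi^{2d}\langle F,F\rangle}{Q(f,I)\,Q(g,\ba\setminus I)}\in\Qb .
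\]
\end{corollary}

The strict inequality in Theorem~\ref{t:main}(ii) cannot be relaxed.

\begin{theorem}\label{t:trans}
Let $(f,g)$ be a Yoshida pair over $\Q$ of equal weights $k\ge2$. Let $0\neq F\in Y[f,g]$ have algebraic Fourier coefficients, and put $\varrho=\pi^2\langle F,F\rangle/\langle f,f\rangle$.
\begin{enumerate}
\item If $\pi_g\simeq\pi_f\otimes\eta$, where $\eta$ is the character of a real quadratic field with fundamental unit $\varepsilon_\eta$, then $\varrho\in\Qb^\times\log\varepsilon_\eta$.
\item If $f$ and $g$ have complex multiplication by the same imaginary quadratic field, then $\varrho$ is a $\Qb$-linear combination of logarithms of algebraic numbers.
\end{enumerate}
In both cases $\varrho$ is transcendental.
\end{theorem}

In equal weights, no other period depending on $f$ alone can serve either.

\begin{corollary}\label{c:indep}
Let $f$ be an elliptic newform of weight $k\ge 2$ which is square integrable at some prime. For each real quadratic field, with character $\eta$, let $g_\eta$ be the newform of $\pi_f\otimes\eta$. Then $Y[f,g_\eta]$ contains a form $F_\eta\ne0$ with algebraic Fourier coefficients. For any such choices, the numbers $\langle F_\eta,F_\eta\rangle$ are linearly independent over $\Qb$.
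\end{corollary}

\subsection{Special value results}
We state the results we need in the normalization of this paper.

\begin{theorem}[Shimura]\label{t:shimura}
Let $(f,g)$ be a Yoshida pair.
\begin{enumerate}
\item {\rm(\cite[Thm.~3]{Sh76}, \cite[Thm.~4.2]{Sh78})} If $k_v>l_v$ for all $v$, then for every $\sigma\in\Aut(\C)$,
\[
\sigma\left(\frac{\Lambda(f,g)}{\langle f,f\rangle}\right)=\frac{\Lambda(\sg f,\sg g)}{\langle\sg f,\sg f\rangle}.
\]
\item {\rm(\cite[Thm.~5.3]{Sh83})} Under the hypotheses of Corollary~\ref{c:mixed}, $\Lambda(f,g)\in\Qb\cdot Q(f,I)\,Q(g,\ba\setminus I)$.
\end{enumerate}
\end{theorem}

This is Shimura's result for the convolution of $f$ with the complex conjugate of $g$, at the point $\frac12(\max_vk_v+\max_vl_v)$. The two characters have trivial product, so no Gauss sum occurs. His series, completed by its zeta factor, differs from $L^{S_0}$ by finitely many Euler factors. Their values at this point are non-zero and $\Aut(\C)$-equivariant. In (ii) we also use that the complex conjugate of $g$ is a twist of $g$ by a character of finite order, and so has the same invariants $Q$.

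\begin{theorem}[Sturm~\cite{St}]\label{t:sturm}
Let $f$ be an elliptic newform of weight $k\ge2$ and $\eta$ an even Dirichlet character. If $S$ contains the primes where $f$ or $\eta$ ramifies, then
\[
L^S(1,\pi_f,\Ad\otimes\eta)\in\Qb\cdot\pi^{k+2}\langle f,f\rangle .
\]
\end{theorem}

The case $\eta^2=1$ is the subject of the second paper in~\cite{St}. For $\eta=1$ the statement is Rankin's formula, and the value is non-zero.

\subsection{The proof of Theorem~\ref{t:main}}
Put $n=2r$, and let $S$ be the set of places dividing one of the levels. Then $Y[\mathbf f,\mathbf g]=S_\kappa[\xi]$, where $\kappa$ is the weight of Section~\ref{s:overview} and
\[
L^S(s,\xi)=\zeta^S(s)\prod_iL^S(s,\pi_{f_i}\times\pi_{g_i}^\vee).
\]
So $(\xi,1,S)$ is polar.

The Satake parameters of $\pi_f\times\pi_g^\vee$ at $v$ are the quotients of the roots of the Hecke polynomials of $f$ and $g$, multiplied by a power of $q_v$. This power is integral, because all the weights of $f$ and $g$ have the same parity. Hence $\sigma$ takes the Euler factors for $(f,g)$ to those for $(\sg f,\sg g)$. In particular, $S_{\sg\kappa}[\sg\xi]=Y[\sg{\mathbf f},\sg{\mathbf g}]$.

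For given $i$ and $v$, the two integers in~\eqref{e:hc} have sum $\max(k_{i,v},l_{i,v})-1$. Therefore
\[
|\kappa|+dn=\sum_{i,v}\big(\max(k_{i,v},l_{i,v})-1\big)+dr(2r+1)+2dr=2dr^2+\sum_i\Big(2d+\sum_v\max(k_{i,v},l_{i,v})\Big).
\]
So $\Omega^S(\xi)$ equals $\pi^{-2dr^2}\prod_i\Lambda(f_i,g_i)$, up to finitely many unramified Euler factors at $s=1$, which are non-zero and equivariant. Theorem~\ref{t:norm} now gives~\eqref{e:main} with the choice (i). By Theorem~\ref{t:shimura}(i), the choice (ii) is also allowed.

It remains to treat (iii). Let $K=\Q$ and $k=l$. Write $f=\sum a_mq^m$, $g=\sum b_mq^m$ and $D(s)=\sum a_m\overline{b_m}m^{-s}$. Let $E_N(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\Im(\gamma z)^s$. Since $f$ and $g$ have the same character, unfolding gives
\begin{equation}\label{e:unfold}
\int_{\Gamma_0(N)\backslash\H_1}f(z)\overline{g(z)}E_N(z,s)\,y^{k-2}\,dx\,dy=\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\,D(s+k-1).
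\end{equation}
M\"obius inversion and Kronecker's limit formula give, with a constant $C$,
\begin{gather*}
E_N(z,s)=N^{-s}\prod_{p\mid N}(1-p^{-2s})^{-1}\sum_{t\mid N}\mu(t)t^{-s}E_1(Nz/t,s),\\
E_1(z,s)=\frac3{\pi(s-1)}+C-\frac1{2\pi}\log\big(y^6|\Delta(z)|\big)+O(s-1).
\end{gather*}
Hence $E_N(z,s)=C_N(s)-c_N\pi^{-1}u_N(z)+O(s-1)$, where $C_N(s)$ is independent of $z$ and $c_N\in\Q^\times$. The term $C_N(s)$ contributes nothing to~\eqref{e:unfold}, because $\langle f,g\rangle=0$. Let $s\to1$ and use $\vol(\Gamma_0(N)\backslash\H_1)\in\pi\Q$. We find that $\langle u_Nf,g\rangle$ is $\pi^{-k}D(k)$ times a non-zero rational number depending only on $N$ and $k$.

On the other hand,
\[
D(k)=\frac{L^{S_0}(1,\pi_f\times\pi_g^\vee)}{\zeta^{S_0}(2)}\prod_{p\mid N}\prod_{\beta,\beta'}\big(1-\beta\overline{\beta'}p^{-k}\big)^{-1}.
\]
Here $\beta$ and $\beta'$ run over the inverse roots of the Euler polynomials of $f$ and $g$ at $p$, at least one of which has degree at most $1$. Since $|\beta\beta'|\le p^{k-1}$, the last product is finite and non-zero. It is equivariant because the $b_m$ lie in a CM field. As $\zeta^{S_0}(2)\in\pi^2\Q^\times$, the quotient $\langle u_Nf,g\rangle/\Lambda(f,g)$ is non-zero and equivariant. This justifies (iii).

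Finally, if $F$ and $F'$ have algebraic coefficients, then~\eqref{e:main} shows that the ratio is fixed by $\Aut(\C/\Qb)$. So it is algebraic. \qed

\medskip
Corollary~\ref{c:mixed} follows from Theorem~\ref{t:main}(i) and Theorem~\ref{t:shimura}(ii). If the coefficients of $F$ lie in a CM field, then $\sgs F=\sg F$. This gives parts (i) and (ii) of Theorem A; total positivity holds because the right side of~\eqref{e:saha} is positive. Part (iii) is contained in Theorem~\ref{t:trans}.

\subsection{The proof of Theorem~\ref{t:trans}}
Write $x\sim y$ if $x/y\in\Qb^\times$, and let $S$ contain all ramified primes. By Theorem~\ref{t:main}(i),
\begin{equation}\label{e:rho}
\varrho\sim\frac{L^S(1,\pi_f\times\pi_g^\vee)}{\pi^{k+2}\langle f,f\rangle}.
\end{equation}

In case (i) we have $L^S(s,\pi_f\times\pi_g^\vee)=L^S(s,\eta)L^S(s,\pi_f,\Ad\otimes\eta)$. Since $\varrho\ne0$, Theorem~\ref{t:sturm} and~\eqref{e:rho} give $\varrho\sim L(1,\eta)$. By the class number formula, $L(1,\eta)\sim\log\varepsilon_\eta$.

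In case (ii), let $\mathcal K$ be the imaginary quadratic field, $\eta_{\mathcal K}$ its character and $c$ its non-trivial automorphism. Then $\pi_f$ and $\pi_g$ are induced from unitary Hecke characters $\nu_1$ and $\nu_2$ of $\mathcal K$, both of infinity type $(z/|z|)^{k-1}$. We have
\[
L^S(s,\pi_f\times\pi_g^\vee)=L^S(s,\nu_1/\nu_2)\,L^S(s,\nu_1/\nu_2^c),\qquad
L^S(s,\pi_f,\Ad)=L^S(s,\eta_{\mathcal K})\,L^S(s,\nu_1/\nu_1^c).
\]
The characters $\nu_1/\nu_2^c$ and $\nu_1/\nu_1^c$ both have infinity type $(z/|z|)^{2k-2}$, for which $s=1$ is critical. By Damerell's theorem~\cite{Da}, their $L$-values at $1$ are algebraic multiples of one and the same period. Both values are non-zero. Using $L(1,\eta_{\mathcal K})\sim\pi$ and Rankin's formula, we get
\[
L^S(1,\nu_1/\nu_2^c)\sim L^S(1,\nu_1/\nu_1^c)\sim\pi^{k+1}\langle f,f\rangle .
\]
So $\varrho\sim\pi^{-1}L^S(1,\nu_1/\nu_2)$. The character $\nu_1/\nu_2$ has finite order, and it is non-trivial because $f\neq g$. For such a character, Kronecker's limit formulas and the theory of complex multiplication show that $\pi^{-1}L(1,\nu_1/\nu_2)$ is a $\Qb$-linear combination of logarithms of algebraic numbers~\cite{Sta}.

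By Baker's theorem~\cite[Ch.~2]{Ba}, a non-zero $\Qb$-linear combination of logarithms of algebraic numbers is transcendental. This completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{c:indep}]
A newform of weight at least $2$ has no self-twist by a real quadratic field. So $(f,g_\eta)$ is a Yoshida pair. Both forms are square integrable at the given prime, and $F_\eta$ exists by~\cite{Ro} and Remark~\ref{r:basis}. By Theorem~\ref{t:trans}, $\langle F_\eta,F_\eta\rangle\sim\pi^{-2}\langle f,f\rangle\log\varepsilon_\eta$.

In $\Qb^\times\otimes\Q$, the units $\varepsilon_\eta$ are eigenvectors of $\mathrm{Gal}(\Qb/\Q)$ for the distinct characters $\eta$. So their logarithms are linearly independent over $\Q$. By Baker's theorem, they are linearly independent over $\Qb$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Baker, \emph{Transcendental number theory}, Cambridge Univ. Press, 1975.

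\bibitem{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. 30 (1985).

\bibitem{BDS} S. B\"ocherer, N. Dummigan and R. Schulze-Pillot, \emph{Yoshida lifts and Selmer groups}, J. Math. Soc. Japan 64 (2012).

\bibitem{BS} S. B\"ocherer and R. Schulze-Pillot, \emph{Siegel modular forms and theta series attached to quaternion algebras}, Nagoya Math. J. 121 (1991).

\bibitem{Ch} S.-Y. Chen, \emph{On Deligne's conjecture for symmetric fourth $L$-functions of Hilbert modular forms}, arXiv:2101.07507.

\bibitem{CK} Y. Choie and W. Kohnen, \emph{On the Petersson norm of certain Siegel modular forms}, Ramanujan J. 7 (2003).

\bibitem{Da} R. M. Damerell, \emph{$L$-functions of elliptic curves with complex multiplication, I}, Acta Arith. 17 (1970).

\bibitem{Fu} M. Furusawa, \emph{On Petersson norms for some liftings}, Math. Ann. 267 (1984).

\bibitem{GI} W. T. Gan and A. Ichino, \emph{On endoscopy and the refined Gross--Prasad conjecture for $(\mathrm{SO}_5,\mathrm{SO}_4)$}, J. Inst. Math. Jussieu 10 (2011).

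\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).

\bibitem{Ha} M. Harris, \emph{$L$-functions of $2\times2$ unitary groups and factorization of periods of Hilbert modular forms}, J. Amer. Math. Soc. 6 (1993).

\bibitem{HP} A. Horawa and K. Prasanna, \emph{Motivic action for Siegel modular forms}, arXiv:2307.04115.

\bibitem{HPSS} S. Horinaga, A. Pitale, A. Saha and R. Schmidt, \emph{The special values of the standard $L$-functions for $\GSp_{2n}\times\GL_1$}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{Ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989).

\bibitem{HN} M.-L. Hsieh and K. Namikawa, \emph{Inner product formula for Yoshida lifts}, Ann. Math. Qu\'ebec 42 (2018).

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations, I, II}, Amer. J. Math. 103 (1981).

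\bibitem{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978).

\bibitem{KR} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).

\bibitem{LR} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, $L$-functions and applications, de Gruyter, 2005.

\bibitem{Liu} Z. Liu, \emph{The doubling archimedean zeta integrals for $p$-adic interpolation}, Math. Res. Lett. 28 (2021).

\bibitem{Moe} C. M{\oe}glin, \emph{Non nullit\'e de certains rel\`evements par s\'eries th\'eta}, and \emph{Quelques propri\'et\'es de base des s\'eries th\'eta}, J. Lie Theory 7 (1997).

\bibitem{Mo1} K. Morimoto, \emph{On $L$-functions for quaternion unitary groups of degree $2$ and $\GL(2)$}, Int. Math. Res. Not. (2014).

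\bibitem{Mo2} K. Morimoto, \emph{On tensor product $L$-functions for quaternion unitary groups and $\GL(2)$ over totally real number fields: mixed weight cases}, Adv. Math. 337 (2018).

\bibitem{Pa} A. Paul, \emph{On the Howe correspondence for symplectic-orthogonal groups}, J. Funct. Anal. 228 (2005).

\bibitem{PSS} A. Pitale, A. Saha and R. Schmidt, \emph{On the standard $L$-function for $\GSp_{2n}\times\GL_1$ and algebraicity of symmetric fourth $L$-values for $\GL_2$}, Ann. Math. Qu\'ebec 45 (2021).

\bibitem{Ra82} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982).

\bibitem{Ra84} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984).

\bibitem{Ro} B. Roberts, \emph{Global $L$-packets for $\GSp(2)$ and theta lifts}, Doc. Math. 6 (2001).

\bibitem{Sa} A. Saha, \emph{On ratios of Petersson norms for Yoshida lifts}, Forum Math. 27 (2015); arXiv:1303.5246.

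\bibitem{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem{Sh76} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. 29 (1976).

\bibitem{Sh78} G. Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978).

\bibitem{Sh83} G. Shimura, \emph{Algebraic relations between critical values of zeta functions and inner products}, Amer. J. Math. 105 (1983).

\bibitem{Sta} H. M. Stark, \emph{$L$-functions at $s=1$, IV}, Adv. Math. 35 (1980).

\bibitem{St} J. Sturm, \emph{Special values of zeta functions, and Eisenstein series of half integral weight}, Amer. J. Math. 102 (1980); \emph{Evaluation of the symmetric square at the near center point}, Amer. J. Math. 111 (1989).

\bibitem{Ya} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. 196 (2014).

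\bibitem{Yo80} H. Yoshida, \emph{Siegel's modular forms and the arithmetic of quadratic forms}, Invent. Math. 60 (1980).

\bibitem{Yo95} H. Yoshida, \emph{On a conjecture of Shimura concerning periods of Hilbert modular forms}, Amer. J. Math. 117 (1995).

\end{thebibliography}

\end{document}
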